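\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm,enumerate}

\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\ox}{\mathcal{O}_X}
\newcommand{\oxp}{\mathcal{O}_{X'}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\floor}[1]{\lfloor #1 \rfloor}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\begin{document}

\title{Resolving multiplier ideals via star-shaped sets}
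\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a normal $\QQ$-Gorenstein complex variety, Jow and Miller resolved
the multiplier ideal $\JJ((\fa_1+\cdots+\fa_r)^\alpha\fb^\beta)$ by a
cellular complex built from the ideals
$\JJ(\fa_1^{\lambda_1}\cdots\fa_r^{\lambda_r}\fb^\beta)$ with
$\lambda_1+\cdots+\lambda_r=\alpha$.  We give a short proof of their
theorem in its full generality.  At each point of a log resolution,
the stalks of the relevant line bundles grow as $\lambda$ moves toward
one corner of the simplex of exponents.  Sorting these stalks by
inclusion filters the simplex by contractible subcomplexes, and
exactness follows.  The argument needs no homology-manifolds, monomial
resolutions, or local coordinates.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\fa_1,\dots,\fa_r,\fb$ be nonzero ideal sheaves on a normal
$\QQ$-Gorenstein complex variety~$X$.  One would like to express the
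multiplier ideals of $\fa=\fa_1+\cdots+\fa_r$ in terms of the
summands.  For smooth~$X$, the subadditivity theorem of Demailly, Ein,
and Lazarsfeld \cite{DEL} bounds the multiplier ideal of a product
from above, and Musta\c{t}\u{a} \cite{Mu} found the corresponding
bound for a sum.  By reduction to positive characteristic, Takagi
\cite{Takagi} obtained an equality, which allows $X$ to be singular:
\[
  \JJ((\fa_1+\fa_2)^\alpha)
  =\sum_{\lambda_1+\lambda_2=\alpha}
  \JJ(\fa_1^{\lambda_1}\fa_2^{\lambda_2}).
\]
Jow and Miller \cite{JM} then showed that this formula is the last
step of an exact sequence.  The aim of this note is a simpler proof of
their result.  For real numbers $\alpha,\beta\geq0$, write
\[
  \Sigma=\{\lambda\in\RR^r_{\geq0}\mid
  \lambda_1+\cdots+\lambda_r=\alpha\}
  \quad\text{and}\quad
  \JJ_\lambda=\JJ(\fa_1^{\lambda_1}\cdots\fa_r^{\lambda_r}\fb^\beta).
\]
All triangulations are finite, $\Delta_i$ denotes the set of
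$i$-simplices of~$\Delta$, and $P^\circ$ denotes the relative interior
of a polytope~$P$.

\begin{theorem}[{\cite[Theorems~1 and~4]{JM}}]\label{t:intro}
For a suitable triangulation $\Delta$ of\/~$\Sigma$ there is an exact
sequence
\begin{equation}\label{eq:J}
  0\to\bigoplus_{\sigma\in\Delta_{r-1}}\JJ_\sigma\to\cdots\to
  \bigoplus_{\sigma\in\Delta_0}\JJ_\sigma\to
  \JJ(\fa^\alpha\fb^\beta)\to0,
\end{equation}
where each $\JJ_\sigma$ equals $\JJ_w$ for some vertex $w$
of~$\sigma$.  The maps are inclusions, signed as in the augmented
chain complex of~$\Delta$.  For every $\lambda\in\Sigma$, the ideal
$\JJ_\lambda$ occurs among the summands indexed by~$\Delta_0$.
\end{theorem}

We prove this in its precise form \cite[Theorem~3.6]{JM}, for all of
the triangulations allowed there; see Theorem~\ref{t:main}.
Surjectivity of the last map in~\eqref{eq:J} is the summation formula.

\begin{corollary}[{\cite[Corollary~2]{JM}}]\label{c:sum}
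$\JJ(\fa^\alpha\fb^\beta)=\sum_{\lambda\in\Sigma}\JJ_\lambda$.
\end{corollary}

Like Jow and Miller, we obtain~\eqref{eq:J} by applying local
vanishing to an exact complex of line bundles on a log resolution, a
method familiar from the Skoda complex (\cite[Section~9.6.C]{Laz},
\cite[Section~1]{LLS}).  The work lies in showing that the complex of
line bundles is exact.  The proof in \cite{JM}, which is the only
earlier one known to us, does this in three stages.  It passes to
analytic or formal coordinates to reach a complex of Laurent monomial
modules.  It then applies the criterion of Bayer and Sturmfels
\cite{BS} in each multidegree.  Finally, it checks that criterion
using a theorem, proved by induction on links, about deleting boundary
faces from homology-manifolds.  We replace all three stages by one
statement about abelian groups, which applies directly to the Zariski
stalks.

\begin{proposition}\label{p:star}
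Let $\Delta$ triangulate~$\Sigma$, and label each point
$\lambda\in\Sigma$ by a subgroup $M_\lambda$ of an abelian group~$M$.
Assume the following.
\begin{enumerate}[\rm(i)]
\item
For each simplex $\sigma\in\Delta$, the labels of its vertices are
totally ordered by inclusion, and the largest is the label of every
point of~$\sigma^\circ$.
\item
There is a point $v\in\Sigma$ with $M_v=M$ such that
$M_\lambda\subseteq M_\mu$ whenever $\mu$ lies on the segment from
$\lambda$ to~$v$.
\end{enumerate}
Let $M_\sigma$ be the smallest label of a vertex of~$\sigma$.  Then
the complex of signed inclusions
\begin{equation}\label{eq:M}
  0\to\bigoplus_{\sigma\in\Delta_{r-1}}M_\sigma\to\cdots\to
  \bigoplus_{\sigma\in\Delta_0}M_\sigma\to M\to0
\end{equation}
is exact.
\end{proposition}

Section~\ref{s:filter} proves the proposition, and Section~\ref{s:log}
checks its two hypotheses on a log resolution.  Hypothesis~(ii) holds
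because, near any point upstairs, one of the $\fa_i$ already generates
the pullback of~$\fa$.

That last fact is in \cite[Lemmas~3.1 and~3.5]{JM}, where it serves to
identify the sheaf being resolved.  Our contribution is to derive
exactness in every degree from it.  The tools are standard.  One is to
filter a complex so that the quotients have constant coefficients.
The other is the retraction of the open star of an induced subcomplex
onto that subcomplex \cite[Lemma~70.1]{Munkres}, which Yang
\cite{Yang} has used, with a convex open star, for cellular
resolutions of toric diagonal modules.  Convexity also enters Borisov
and Han's treatment \cite{BH} of the Hanlon--Hicks--Lazarev
resolution.  These toric arguments proceed one multidegree at a time.
The base point $v$ is what lets us work without a grading; see
Example~\ref{ex:lines}.

\section{A filtration by contractible subcomplexes}\label{s:filter}

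Orient the simplices of~$\Delta$ arbitrarily.  If $\tau$ is a facet
of~$\sigma$, then $M_\sigma\subseteq M_\tau$, and the corresponding
component of the differential in~\eqref{eq:M} is this inclusion
multiplied by the coefficient of $\tau$ in~$\partial\sigma$.  The map
to~$M$ is the sum of the inclusions.  The only topological fact we use
is that a contractible simplicial complex has zero reduced homology
with coefficients in any abelian group.

\begin{proof}[Proof of Proposition~\ref{p:star}]
By~(i), every label occurs at a vertex, so there are finitely many.
List them without repetition as $M=N_1,N_2,\dots,N_s$, with each group
preceding its proper subgroups.  Define $h\colon\Sigma\to\{1,\dots,s\}$
by $M_\lambda=N_{h(\lambda)}$.  If $w$ runs over the vertices of a
simplex~$\sigma$, then (i) gives
\begin{equation}\label{eq:minmax}
  M_\sigma=N_{\max h(w)}
  \qquad\text{and}\qquad
  h(\lambda)=\min h(w)\ \text{ for }\lambda\in\sigma^\circ.
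\end{equation}
For $1\leq k\leq s$, let $U_k=\{\lambda\in\Sigma\mid h(\lambda)\leq
k\}$, and let $\Gamma_k$ be the subcomplex of~$\Delta$ formed by the
simplices whose vertices all lie in~$U_k$.  By~\eqref{eq:minmax}, the
space $|\Gamma_k|$ is contained in~$U_k$.

We claim that $\Gamma_k$ is contractible.  By~(ii), the set $U_k$
contains $v$ and is star-shaped about~$v$.  Write $\lambda=\sum_w
t_w(\lambda)\,w$ in the barycentric coordinates of~$\Delta$; these are
continuous functions on~$\Sigma$.  If $\lambda\in U_k$, then
\eqref{eq:minmax} shows that $t_w(\lambda)>0$ for some vertex $w$ with
$h(w)\leq k$.  Hence
\[
  \lambda\longmapsto
  \frac{\sum_{h(w)\leq k}t_w(\lambda)\,w}
       {\sum_{h(w)\leq k}t_w(\lambda)}
\]
is a continuous map $U_k\to|\Gamma_k|$, and it is the identity
on~$|\Gamma_k|$.  A retract of a contractible space is contractible,
which proves the claim.

Let $G_k$ be the subcomplex of~\eqref{eq:M} consisting of the last
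term $M$ and the summands $M_\sigma$ with $\sigma\in\Gamma_k$.
By~\eqref{eq:minmax}, every simplex that first appears in $\Gamma_k$
has $M_\sigma=N_k$.  Therefore
\[
  G_1=\widetilde C_\bullet(\Gamma_1;M)
  \qquad\text{and}\qquad
  G_k/G_{k-1}=C_\bullet(\Gamma_k,\Gamma_{k-1};N_k)\quad(k\geq2)
\]
are ordinary reduced and relative chain complexes with constant
coefficients.  They are exact because every $\Gamma_k$ is
contractible.  By induction on~$k$ each $G_k$ is exact, and $G_s$ is
the whole complex.
\end{proof}

\begin{example}\label{ex:lines}
Hypothesis~(ii) cannot be replaced by convexity of the sets
$\{\lambda\mid m\in M_\lambda\}$ for $m\in M$.  Cut a segment into
three intervals.  Label their endpoints by~$0$ and their interiors by
three distinct lines in $M=\CC^2$, and take the barycentric
subdivision.  Then (i) holds and all of these sets are convex, but
\eqref{eq:M} is $0\to\CC^3\to\CC^2\to0$.
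\end{example}

\section{The complex on a log resolution}\label{s:log}

Let $\pi\colon X'\to X$ be any common log resolution of
$\fa_1,\dots,\fa_r$, $\fb$, and~$\fa$, and write
\[
  \fa_i\cdot\oxp=\oxp(-A_i),\qquad
  \fb\cdot\oxp=\oxp(-B),\qquad
  \fa\cdot\oxp=\oxp(-C).
\]
For $\lambda\in\Sigma$, consider the $\RR$-divisors
\[
  F_\lambda=\sum_{i=1}^r\lambda_iA_i+\beta B-K_{X'/X}
  \qquad\text{and}\qquad
  F=\alpha C+\beta B-K_{X'/X}.
\]
Their round-downs define line bundles
$\II_\lambda=\oxp(-\floor{F_\lambda})$ and $\II=\oxp(-\floor{F})$,
which we regard as sheaves of rational functions.  By the definition
of multiplier ideals, $\pi_*\II_\lambda=\JJ_\lambda$ and
$\pi_*\II=\JJ(\fa^\alpha\fb^\beta)$.

Beyond the existence of~$\pi$, the one geometric theorem we need is
local vanishing \cite[Theorem~9.4.17(i)]{Laz}, in the same form as it
is used in~\cite{JM}:
\begin{equation}\label{eq:vanish}
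  R^q\pi_*\II_\lambda=0\quad\text{and}\quad R^q\pi_*\II=0
  \qquad\text{for all }q>0.
\end{equation}
For rational exponents this is the relative Kawamata--Viehweg theorem
\cite[Theorem~1-2-3]{KMM}, since $-A_i$, $-B$, $-C$, and $-\pi^*K_X$
are $\pi$-nef.  Real exponents can be increased slightly to rational
ones without changing the round-down.

Next we recall the triangulations of \cite[Section~2]{JM}.  The
coefficients of $F_\lambda$ are finitely many affine functions
$\ell_1,\dots,\ell_n$ of~$\lambda$.  Cut $\Sigma$ along the finitely
many level sets $\{\ell_j=z\}$, $z\in\ZZ$, that meet it, and let $\PP$
be any finite polyhedral subdivision refining the result.  On each
face of~$\PP$, each $\ell_j$ thus takes values in a single interval
$[z,z+1]$ with $z\in\ZZ$.  Let $\Delta$ be the barycentric subdivision
of~$\PP$.  A simplex $\sigma\in\Delta_d$ is spanned by the barycenters
$w_0,\dots,w_d$ of a chain of faces $P_0\subsetneq\cdots\subsetneq
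P_d$ of~$\PP$, and we put
\[
  \II_\sigma=\II_{w_0}
  \qquad\text{and}\qquad
  \JJ_\sigma=\pi_*\II_\sigma=\JJ_{w_0}.
\]

The following two lemmas supply the two hypotheses of
Proposition~\ref{p:star}.

\begin{lemma}\label{l:chain}
For $\sigma$ as above and $\lambda\in\sigma^\circ$, we have
$\II_{w_0}\subseteq\cdots\subseteq\II_{w_d}=\II_\lambda$.
\end{lemma}
\begin{proof}
Let $P$ be a face of~$\PP$, let $x\in P$ and $y\in P^\circ$, and say
$\ell_j(P)\subseteq[z,z+1]$.  If $\ell_j(y)<z+1$, then
$\floor{\ell_j(y)}=z\leq\floor{\ell_j(x)}$.  Otherwise $\ell_j$ attains
its maximum on~$P$ at a relative interior point, so it is constant
on~$P$.  Hence $\II_x\subseteq\II_y$, with equality if $x$ also lies
in~$P^\circ$.  The lemma follows, since $w_{i-1}\in P_i$, $w_i\in
P_i^\circ$, and $\sigma^\circ\subseteq P_d^\circ$.
\end{proof}

\begin{lemma}\label{l:corner}
For each $p\in X'$ there is a corner $v$ of\/~$\Sigma$ such that
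$(\II_v)_p=\II_p$, and $(\II_\lambda)_p\subseteq(\II_\mu)_p$ whenever
$\mu$ lies on the segment from $\lambda\in\Sigma$ to~$v$.  In
particular, $\II_\lambda\subseteq\II$.
\end{lemma}
\begin{proof}
Since $\sum_i\oxp(-A_i)=\oxp(-C)$, the divisors $A_i-C$ are effective
and have no common point.  Choose $i$ so that $A_i-C$ misses~$p$, and
let $v$ be the corner of~$\Sigma$ whose $i$th coordinate is~$\alpha$.
From
\[
  F_\lambda=F+\sum_{j=1}^r\lambda_j(A_j-C)
\]
we get $F_v=F\leq F_\lambda$ near~$p$.  For $\mu=(1-t)\lambda+tv$ with
$0\leq t\leq1$, it follows that $F_\mu=(1-t)F_\lambda+tF_v\leq
F_\lambda$ near~$p$.  Rounding down preserves these relations.
\end{proof}

\begin{thm}[{\cite[Theorem~3.6]{JM}}]\label{t:main}
For every choice of $\pi$ and~$\PP$, the complex of signed inclusions
\[
  0\to\bigoplus_{\sigma\in\Delta_{r-1}}\JJ_\sigma\to\cdots\to
  \bigoplus_{\sigma\in\Delta_0}\JJ_\sigma\to
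  \JJ((\fa_1+\cdots+\fa_r)^\alpha\fb^\beta)\to0
\]
is exact.
\end{thm}
\begin{proof}
Set $\EE_i=\bigoplus_{\sigma\in\Delta_i}\II_\sigma$.  The complex in
question is the direct image of the complex of signed inclusions
\[
  0\to\EE_{r-1}\to\cdots\to\EE_0\to\II\to0.
\]
The latter is exact at every $p\in X'$ by Proposition~\ref{p:star},
which applies to $M=\II_p$ and $M_\lambda=(\II_\lambda)_p$ by
Lemmas~\ref{l:chain} and~\ref{l:corner}.  Break it into short exact
sequences $0\to\KK_i\to\EE_i\to\KK_{i-1}\to0$, with $\KK_{r-1}=0$ and
$\KK_{-1}=\II$.  By~\eqref{eq:vanish} and descending induction on~$i$,
all higher direct images of each $\KK_i$ vanish.  The short sequences
therefore remain exact under~$\pi_*$.
\end{proof}

\begin{remark}
The log resolutions in \cite{JM} are required to principalize every
$\fa_i+\fa_j$.  They are among ours.  Indeed, the first sentence of
the proof of Lemma~\ref{l:corner}, applied to two summands at a time,
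shows that the $A_i$ are then pairwise comparable near each point, and
the least of them cuts out $\fa\cdot\oxp$ there.
\end{remark}

\section{Consequences}\label{s:cons}

\begin{proof}[Proof of Theorem~\ref{t:intro} and Corollary~\ref{c:sum}]
Theorem~\ref{t:main} provides the exact sequence.  Any
$\lambda\in\Sigma$ lies in the relative interior of some simplex
of~$\Delta$, so Lemma~\ref{l:chain} gives a vertex $w$ with
$\JJ_\lambda=\JJ_w$.  This is the last assertion of
Theorem~\ref{t:intro}.  It also identifies the image of the surjection
onto $\JJ(\fa^\alpha\fb^\beta)$ with
$\sum_{\lambda\in\Sigma}\JJ_\lambda$.
\end{proof}

Exactness on~$X'$ used no property of the divisor $\beta B-K_{X'/X}$,
so the same proof covers several auxiliary ideals, as in
\cite[Section~4]{JM}, as well as a boundary divisor.

\begin{cor}\label{c:pairs}
Let $X$ be a normal complex variety and $\Theta$ an effective
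$\QQ$-divisor with $K_X+\Theta$ $\QQ$-Cartier.
Theorems~\ref{t:intro} and~\ref{t:main} hold for the multiplier ideals
of the pair $(X,\Theta)$, with $\fb^\beta$ replaced by any product
$\fb_1^{\beta_1}\cdots\fb_m^{\beta_m}$ of nonzero ideal sheaves with
nonnegative real exponents.
\end{cor}
\begin{proof}
Choose $\pi$ to be a log resolution of $\Theta$ and the $\fb_k$ as
well, with $\fb_k\cdot\oxp=\oxp(-B_k)$.  Throughout
Section~\ref{s:log}, replace $\beta B-K_{X'/X}$ by
$\sum_k\beta_kB_k+\pi^*(K_X+\Theta)-K_{X'}$.  The
vanishing~\eqref{eq:vanish} holds by the same references, and the rest
is unchanged.
\end{proof}

The applications in \cite{JM} to Howald's formula \cite{Howald}, to
graded systems of ideals, and to the Skoda complex rely on the
statements just proved and not on the original proof, so they carry
over as they stand.

\begin{thebibliography}{KMM87}

\bibitem[BS98]{BS}
D.~Bayer and B.~Sturmfels, \emph{Cellular resolutions of monomial
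modules}, J. Reine Angew. Math. \textbf{502} (1998), 123--140.

\bibitem[BH25]{BH}
L.~Borisov and Z.~Han, \emph{Hanlon--Hicks--Lazarev resolution
revisited}, preprint, 2025, arXiv:2509.11077.

\bibitem[DEL00]{DEL}
J.-P.~Demailly, L.~Ein, and R.~Lazarsfeld, \emph{A subadditivity
property of multiplier ideals}, Michigan Math. J. \textbf{48} (2000),
137--156.

\bibitem[How01]{Howald}
J.~Howald, \emph{Multiplier ideals of monomial ideals}, Trans. Amer.
Math. Soc. \textbf{353} (2001), 2665--2671.

\bibitem[JM08]{JM}
S.-Y.~Jow and E.~Miller, \emph{Multiplier ideals of sums via cellular
resolutions}, Math. Res. Lett. \textbf{15} (2008), 359--373.
Statement numbers refer to arXiv:math/0703299.

\bibitem[KMM87]{KMM}
Y.~Kawamata, K.~Matsuda, and K.~Matsuki, \emph{Introduction to the
minimal model problem}, Algebraic geometry (Sendai, 1985), Adv. Stud.
Pure Math. \textbf{10}, North-Holland, 1987, 283--360.

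\bibitem[Laz04]{Laz}
R.~Lazarsfeld, \emph{Positivity in algebraic geometry II}, Ergeb.
Math. Grenzgeb. (3) \textbf{49}, Springer, 2004.

\bibitem[LLS08]{LLS}
R.~Lazarsfeld, K.~Lee, and K.~E.~Smith, \emph{Syzygies of multiplier
ideals on singular varieties}, 2008, arXiv:0804.4188.

\bibitem[Mun84]{Munkres}
J.~R.~Munkres, \emph{Elements of algebraic topology}, Addison-Wesley,
1984.

\bibitem[Mus02]{Mu}
M.~Musta\c{t}\u{a}, \emph{The multiplier ideals of a sum of ideals},
Trans. Amer. Math. Soc. \textbf{354} (2002), 205--217.

\bibitem[Tak06]{Takagi}
S.~Takagi, \emph{Formulas for multiplier ideals on singular
varieties}, Amer. J. Math. \textbf{128} (2006), 1345--1362.

\bibitem[Yan26]{Yang}
J.~Yang, \emph{Constructing toric diagonal modules with short linear
resolutions}, preprint, 2026, arXiv:2611.27025.

\end{thebibliography}

\end{document}
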